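\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\proof{\noindent {\bf Proof.}\quad}
\def\Qed{\hfill$\square$\medskip}
\def\F{\mathbb{F}}
\def\KW{\mbox{\rm KW}}
\def\CIS{\mbox{\rm CIS}}

\begin{document}
\title{Simultaneous Karchmer--Wigderson Games and\\ Clique vs.\ Independent Set on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\it Karchmer--Wigderson game} of a Boolean function $f$ on $n$ bits,
Alice holds $x\in f^{-1}(1)$, Bob holds $y\in f^{-1}(0)$, and they must find a
coordinate in which $x$ and $y$ differ. For almost all $f$ this takes
$(1-o(1))n$ bits of deterministic communication. We show that any $k$ such
games can be solved together with $O(n\log n+k\sqrt n\log^4 n)$ bits, and with
$O(n)$ bits if $k\le n^{1/2-\varepsilon}$ for a fixed $\varepsilon>0$.

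Two consequences follow.
(i) For almost all graphs on $N$ vertices, the deterministic communication
complexity of the clique vs.\ independent set problem is at most
$(\log N)^{3/2+o(1)}$. This improves the $O(\log^2N)$ bound of Yannakakis for
these graphs, and refutes the quadratic lower bound for random graphs that
Kushilevitz and Weinreb \cite[FOCS, 2009]{KW09} posed as an open problem.
(ii) For almost all graphs, the clique inequalities are implied by an extended
linear relaxation of the stable set polytope with only
$2^{(\log N)^{3/2+o(1)}}$ inequalities.

{\bf keywords} communication complexity, clique vs.\ independent set, random
graphs, Karchmer--Wigderson game, direct sum
\end{abstract}

\section{Introduction}
Let $f:\{0,1\}^n\to\{0,1\}$. In the {\it Karchmer--Wigderson game} $\KW_f$,
Alice receives $x\in f^{-1}(1)$ and Bob receives $y\in f^{-1}(0)$, and they
must agree on an index $i$ with $x_i\ne y_i$. We write $D(\cdot)$ for
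deterministic communication complexity. Karchmer and Wigderson \cite{KW90}
proved that $D(\KW_f)$ equals the minimum depth of a De Morgan formula for $f$.
By the counting argument of Riordan and Shannon \cite{RS42}, it is therefore at
least $(1-o(1))n$ for almost all $f$. For functions $f_1,\ldots,f_k$, we write
$D(\KW_{f_1},\ldots,\KW_{f_k})$ for the complexity of solving {\it all} of the
$k$ games, on $k$ unrelated pairs of inputs.

The {\it direct sum} question asks whether $k$ instances of a problem cost
about $k$ times as much as one. Karchmer, Raz and Wigderson \cite{KRW95}
related it to lower bounds on formula depth. The answer is positive, up to a
logarithmic term per instance, for two-round protocols \cite{KKN95}. Feder,
Kushilevitz, Naor and Nisan \cite{FKNN95} gave a partial function of
complexity $\Theta(\log n)$ whose cost per instance tends to a constant, and
Mackenzie and Saffidine \cite{MS24} obtained an unbounded additive saving for
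total functions. See \cite{CKMS26,Str26} for recent work on the related
questions of solving one instance out of $k$ and of composing two games.

Our main technical result is that, for all $k$ and all $f_1,\ldots,f_k$,
\[
D(\KW_{f_1},\ldots,\KW_{f_k})=O(n\log n+k\sqrt n\log^4n).
\]
Moreover, $O(n)$ bits suffice when $k\le n^{1/2-\varepsilon}$. Thus, for almost
all $f$, nearly $\sqrt n$ instances of $\KW_f$ cost only a constant factor more
than a single instance.

Our motivation is the {\it clique vs.\ independent set} problem $\CIS_G$ of
Yannakakis \cite{Yan91}. Here $G$ is a fixed graph on $N$ vertices, Alice holds
a clique, Bob holds an independent set, and they must decide whether the two
sets meet. Yannakakis gave a deterministic protocol with $O(\log^2N)$ bits.
For a long time the best deterministic lower bound was the $(2-o(1))\log N$ of
Kushilevitz, Linial and Ostrovsky \cite{KLO99}. Following Huang and Sudakov
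\cite{HS12}, Shigeta and Amano \cite{SA15} reached the same bound for
co-nondeterministic protocols by means of ordered biclique partitions. The
worst case has since been settled. G\"o\"os \cite{Goo15} proved a
superlogarithmic bound. Nearly quadratic bounds were obtained by G\"o\"os,
Pitassi and Watson \cite{GPW18} for deterministic protocols, and by Balodis et
al.\ \cite{BBGJK21} for co-nondeterministic ones. Finally, Pabbaraju
\cite{Pab26} proved the optimal bound $\Omega(\log^2N)$.

All these lower bounds concern specially constructed graphs. In a typical
graph, every clique and every independent set has size $O(\log N)$. The
randomized complexity is then $O(\log N)$ by a theorem of H{\aa}stad and
Wigderson \cite{HW07}, and so is the co-nondeterministic complexity (see also
\cite{BLT14}). Kushilevitz and Weinreb \cite{KW09} raised the problem of
proving a deterministic $\Omega(\log^2N)$ lower bound for random graphs. As a
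first step, they proved a nearly quadratic lower bound for the promise problem
in which the players hold arbitrary subsets of $\{1,\ldots,N\}$ of size at most
$\log N$ that share at most one element. We know of no published deterministic
upper bound for random graphs below $O(\log^2N)$.

We show that the quadratic lower bound is false, by a polynomial factor:
\[
D(\CIS_G)=O\bigl((\log N)^{3/2}(\log\log N)^4\bigr)
\]
for almost all $G$. The proof uses only that $G$ has no large clique and no
large independent set. It also applies to {\it every} subrectangle on which
the promise of Kushilevitz and Weinreb holds, so their lower bound does not
pass to any total restriction of their problem. Through Yannakakis's connection
between protocols and linear programs, we also obtain small relaxations of the
stable set polytope.

The saving is in the spirit of Uhlig's mass production theorem for circuits
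\cite{Uhl74}. The protocol uses three known tools: low-degree extensions
\cite{BF90,LFKN92}, the reduction of two claims about a polynomial to one by
passing to a line (as in \cite{GKR15}), and the counting of roots with
multiplicities (as in \cite{DKSS13}). In interactive proofs, the point on the
line is chosen at random. Here it must be found deterministically, for many
polynomials at once, and before either player knows that they are looking at
the same line.

\section{Solving Many Games at Once}

We write $[k]=\{1,\ldots,k\}$, and logarithms are to base two. An object is
{\it public} if it is determined by the functions $f_j$ and the messages sent
so far. The degree of a polynomial is its total degree.

A small example shows where the saving comes from. For $j=1,2$, let Alice and
Bob hold polynomials $A_j$ and $B_j$ of degree at most $d$ in many variables.
Suppose that they both know a point $u_j$ with $A_j(u_j)\ne B_j(u_j)$. They
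want to exhibit the difference by a public linear functional. Announcing both
points would do this. Instead, consider the line through $u_1$ and $u_2$. On
this line $A_j-B_j$ is a nonzero polynomial, so it has at most one root of
multiplicity greater than $d/2$. Hence, among any three points of the line,
there is a point $z$ at which both multiplicities are at most $d/2$. After
announcing the single point $z$, the players can replace both pairs of
polynomials by homogeneous parts of their Taylor expansions at $z$. The two
pairs still differ, and their degrees have been halved.

We will do the same for $k$ pairs at once, still announcing only one point per
step. This leads to the following bound, in which $\sigma$ is a free parameter
and the implied constant is absolute.

\begin{theorem}
\label{th:main}
Let $k,\sigma,n$ be integers with $1\le k\le n$ and $4\le\sigma\le n$. For all
$f_1,\ldots,f_k:\{0,1\}^n\to\{0,1\}$,
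\[
D(\KW_{f_1},\ldots,\KW_{f_k})
=O\left(\frac{\log n}{\log\sigma}\,\bigl(n+k^2\sigma^2\log^5n\bigr)\right).
\]
\end{theorem}

The proof rests on four lemmas. Throughout it, $\lambda=\lceil\log n\rceil$,
and $\F$ is a prime field with $n^4<|\F|\le2n^4$. A field element can thus be
sent with $O(\lambda)$ bits. The first lemma is the usual binary search.

\begin{lemma}
\label{lem:search}
Let Alice and Bob hold elements $g$ and $h$ of a vector space over $\F$. Let
$\varphi,\psi_1,\ldots,\psi_M$ be public linear functionals, where
$M\le n^{O(1)}$. Suppose that $\varphi(g)\ne\varphi(h)$ and that $\varphi$ lies
in the span of the $\psi_i$. Then, with $O(\lambda^2)$ bits, the players can
agree on an $i$ such that $\psi_i(g)\ne\psi_i(h)$.
\end{lemma}

\proof
Fix a public representation $\varphi=\sum_ic_i\psi_i$. The players keep an
interval $I\subseteq[M]$ such that $\sum_{i\in I}c_i\psi_i$ takes different
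values on $g$ and $h$. They start with $I=[M]$. Alice sends her value of the
sum over the first half of $I$, and Bob says whether his value differs. If it
does, they keep the first half, and otherwise they keep the second half. After
$\lceil\log M\rceil$ steps, a single index remains.
\Qed

For a polynomial $p$ in $k$ variables, vectors $t,s\in\F^k$ and an integer
$r\ge0$, define
\[
\partial^{\,r}_{t,s}\,p=\mbox{the coefficient of $Y^r$ in } p(t+Ys).
\]
This is a linear functional of $p$, and $\partial^{\,0}_{t,s}\,p=p(t)$. The
next lemma moves such a functional along a line, at the price of a small
increase in its order $r$.

\begin{lemma}
\label{lem:move}
Let $t,s,e\in\F^k$ and $\Theta\subseteq\F$. Let $r\ge0$, $\mu\ge1$ and $d\ge0$
be integers with $d<|\F|$ and $d<\mu|\Theta|$. On the space of polynomials of
degree at most $d$, the functional $\partial^{\,r}_{t,s}$ lies in the span of
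\begin{equation}
\label{eq:span}
\bigl\{\,\partial^{\,r+i}_{t+\theta e,\;s+\gamma e}\ \bigm|\
\theta\in\Theta,\ \gamma\in\F,\ 0\le i<\mu\,\bigr\}.
\end{equation}
\end{lemma}

\proof
Let $p$ have degree at most $d$, and suppose that all the functionals in
(\ref{eq:span}) vanish on $p$. It suffices to show that
$\partial^{\,r}_{t,s}\,p=0$. Let $\rho(X)$ be the coefficient of $Y^r$ in
$p(t+Xe+Ys)$. This is a polynomial in $X$ of degree at most $d$, and
$\rho(0)=\partial^{\,r}_{t,s}\,p$.

Fix $\theta\in\Theta$ and expand
\[
p(t+\theta e+Xe+Ys)=\sum_{a+a'\le d}c_{a,a'}X^aY^{a'}.
\]
Substituting $X=\gamma Y$ gives, for $0\le i<\mu$ and every $\gamma\in\F$,
\[
0=\partial^{\,r+i}_{t+\theta e,\;s+\gamma e}\,p
=\sum_{a+a'=r+i}c_{a,a'}\gamma^a .
\]
The right-hand side is a polynomial in $\gamma$ of degree at most $d<|\F|$, so
all its coefficients vanish. In particular $c_{i,r}=0$ for $0\le i<\mu$. Since
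$\rho(\theta+X)=\sum_ac_{a,r}X^a$, the polynomial $\rho$ is divisible by
$(X-\theta)^\mu$. This holds for every $\theta\in\Theta$, and
$\mu|\Theta|>d$. Hence $\rho$ is the zero polynomial.
\Qed

Now suppose that many pairs of polynomials are known to differ, each pair at
its own point. We can find one point at which most of the pairs differ to low
order, with a polylogarithmic cost per pair when $\sigma$ is constant.

\begin{lemma}
\label{lem:common}
Let $k\le n$ and $\emptyset\ne K\subseteq[k]$. For each $j\in K$, let Alice
and Bob hold polynomials $g_j$ and $h_j$ in $k$ variables, of degree at most
$d_j$, such that $g_j(p_j)\ne h_j(p_j)$. Assume that the integers
$1\le d_j\le2n^2$ and the points $p_j\in\F^k$ are public, and put
$W=\sum_{j\in K}d_j$. Then, with $O(k\sigma^2\lambda^5)$ bits, the players can
agree on
\begin{enumerate}
\item
a point $t\in\F^k$ and a set $J\subseteq K$ with
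$\sum_{j\in K\setminus J}d_j\le W/\sigma$, and
\item
for each $j\in J$, a vector $s_j\in\F^k$ and an integer $0\le r_j<d_j/\sigma$
such that
\[
\partial^{\,r_j}_{t,s_j}\,g_j\ne\partial^{\,r_j}_{t,s_j}\,h_j .
\]
\end{enumerate}
\end{lemma}

\proof
Say that $j$ is {\it witnessed at $t$ with order $r$} if the players have
agreed on a vector $s$ with
$\partial^{\,r}_{t,s}\,g_j\ne\partial^{\,r}_{t,s}\,h_j$. Call $d_j$ the
{\it weight} of $j$. Put $\mu_j=\lceil d_j/(\sigma\lambda)\rceil$, and fix a
set $\Omega\subseteq\F$ of size $(\sigma\lambda)^2$. Such a set exists because
$\sigma\lambda\le n^2$.

The players maintain disjoint groups of indices. Each group has a public
point, and each member $j$ is witnessed at that point with some order $r_j$.
Initially the groups are the singletons $\{j\}$, with point $p_j$ and $r_j=0$.
In one round, the groups are paired up and each pair is merged. If the number
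of groups is odd, one group is left unchanged. Since $k\le2^\lambda$, a single
group remains after at most $\lambda$ rounds.

We describe how to merge two groups $\Gamma$ and $\Gamma'$ with points $t$ and
$t'$. Put $e=t'-t$, and consider one index $j\in\Gamma\cup\Gamma'$. Let
$\Theta$ be any subset of $\Omega$ of size $\sigma\lambda+1$, so that
$\mu_j|\Theta|>d_j$. If $j\in\Gamma$, apply Lemma \ref{lem:move} at $t$ with
the set $\Theta$. If $j\in\Gamma'$, apply it at $t'$ with the set $\Theta-1$,
noting that $t'+(\theta-1)e=t+\theta e$. In both cases, the set
(\ref{eq:span}) has $n^{O(1)}$ members. So, by Lemma \ref{lem:search},
$O(\lambda^2)$ bits suffice to find some $\theta\in\Theta$ and to witness $j$
at $t+\theta e$ with order at most $r_j+\mu_j-1$. The players {\it mark} this
$\theta$ for $j$.

They repeat this step, always starting from the original witness of $j$ and
choosing $\Theta$ among the elements not yet marked for $j$. They stop when
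only $\sigma\lambda$ elements of $\Omega$ are unmarked for $j$. This is a
$1/(\sigma\lambda)$ fraction of $\Omega$.

After this has been done for every $j\in\Gamma\cup\Gamma'$, averaging gives a
$\theta\in\Omega$ such that the indices for which $\theta$ is unmarked carry at
most a $1/(\sigma\lambda)$ fraction of the weight of $\Gamma\cup\Gamma'$. The
marks are public, so the players can pick the first such $\theta$ without
communication. They discard the indices for which it is unmarked. The other
indices form the merged group, with point $t+\theta e$ and with the witnesses
found at that point.

Let $J$ be the final group. Each round discards weight at most
$W/(\sigma\lambda)$, which gives the first assertion. Each round increases
$r_j$ by at most $\mu_j-1<d_j/(\sigma\lambda)$, which gives the second. In each
round, each of at most $k$ indices needs at most $(\sigma\lambda)^2$ searches.
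The total cost is therefore
$\lambda\cdot k\cdot(\sigma\lambda)^2\cdot O(\lambda^2)=O(k\sigma^2\lambda^5)$.
\Qed

In the last lemma the evaluation points are private, and Alice's points need
not agree with Bob's. For $b\le n$, let ${\mathcal P}_b$ be the space of
polynomials over $\F$ in $b$ variables of degree at most $2n^2$.

\begin{lemma}
\label{lem:block}
Let $k,b\le n$. For each $j\in[k]$, let Alice hold $A_j\in{\mathcal P}_b$ and
$u_j\in\F^b$, and let Bob hold $B_j\in{\mathcal P}_b$ and $v_j\in\F^b$, such
that $A_j(u_j)\ne B_j(v_j)$. Then, with
\[
O\left(\frac{\log n}{\log\sigma}\,\bigl(k\sigma^2\lambda^5+b\lambda\bigr)\right)
\]
bits, the players can reach one of the following outcomes.
\begin{enumerate}
\item[(a)]
They agree on $j\in[k]$ and $i\in[b]$ with $u_{j,i}\ne v_{j,i}$, and both learn
these two values.
\item[(b)]
They agree on linear functionals $\varphi_1,\ldots,\varphi_k$ on
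${\mathcal P}_b$ with $\varphi_j(A_j)\ne\varphi_j(B_j)$ for every $j\in[k]$.
\end{enumerate}
\end{lemma}

\proof
For $t\in\F^k$, write $u(t)=\sum_jt_ju_j$ and $v(t)=\sum_jt_jv_j$. For each
$j$, the players maintain three public objects: an integer $d_j\ge0$, a linear
map $L_j:{\mathcal P}_b\to{\mathcal P}_b$ whose image consists of polynomials
of degree at most $d_j$, and a point $p_j\in\F^k$. The invariant is
\begin{equation}
\label{eq:inv}
(L_jA_j)\bigl(u(p_j)\bigr)\ne(L_jB_j)\bigl(v(p_j)\bigr).
\end{equation}
Initially $d_j=2n^2$, the map $L_j$ is the identity, and $p_j$ is the $j$-th
unit vector. If all $d_j$ are zero, then each $L_j$ takes values in the
constants. In that case (\ref{eq:inv}) gives outcome (b) with $\varphi_j=L_j$.

Otherwise the players perform the following {\it stage}. Let
$K=\{j\mid d_j\ge1\}$. For $j\in K$, Alice forms the polynomial
$g_j(T)=(L_jA_j)(u(T))$ in the variables $T=(T_1,\ldots,T_k)$, and Bob forms
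$h_j(T)=(L_jB_j)(v(T))$. Both have degree at most $d_j$, and they differ at
$p_j$ by (\ref{eq:inv}). The players apply Lemma \ref{lem:common} and obtain
$t$, $J$, and $s_j,r_j$ for $j\in J$. Then Alice sends $z=u(t)$, using
$O(b\lambda)$ bits, and Bob says whether $z=v(t)$.

Suppose first that $z\ne v(t)$. Bob names a coordinate $i$ in which the two
vectors differ, and the players exchange $u_{1,i},\ldots,u_{k,i}$ and
$v_{1,i},\ldots,v_{k,i}$. Since $\sum_jt_j(u_{j,i}-v_{j,i})\ne0$, they reach
outcome (a). This costs $O(k\lambda)$ further bits.

Suppose now that $z=v(t)$. For $P\in{\mathcal P}_b$, let $(E_{z,r}P)(U)$ be the
coefficient of $Y^r$ in $P(z+YU)$, where $U=(U_1,\ldots,U_b)$ are variables.
The map $E_{z,r}$ is linear and public, and $E_{z,r}P$ has degree at most $r$.
We have $u(t+Ys)=z+Yu(s)$ and $v(t+Ys)=z+Yv(s)$. Therefore
\[
\partial^{\,r}_{t,s}\,g_j=(E_{z,r}L_jA_j)\bigl(u(s)\bigr),
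\qquad
\partial^{\,r}_{t,s}\,h_j=(E_{z,r}L_jB_j)\bigl(v(s)\bigr).
\]
Hence (\ref{eq:inv}) remains true if, for every $j\in J$, we replace
\[
(d_j,\ L_j,\ p_j)\quad\mbox{by}\quad(r_j,\ E_{z,r_j}L_j,\ s_j).
\]
The data of the other indices stay unchanged. This ends the stage.

Let $W=\sum_jd_j$ at the start of a stage. At its end, the indices in $J$
contribute at most $W/\sigma$ to this sum, and so do the indices outside $J$.
The new sum is thus at most $2W/\sigma\le W/\sqrt\sigma$. The sum is a
nonnegative integer and is initially at most $2n^3$. So there are
$O(\log n/\log\sigma)$ stages, each costing
$O(k\sigma^2\lambda^5+b\lambda)$ bits.
\Qed

\noindent{\bf Proof of Theorem \ref{th:main}.}\quad
Let $x_j$ and $y_j$ be the inputs of the $j$-th game. Pad them with zeros and
cut them into $n'=\lceil n/\lambda\rceil$ {\it digits} of $\lambda$ bits each.
We regard a digit as an element of $H=\{0,1,\ldots,2^\lambda-1\}\subseteq\F$.
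Divide the digit positions into consecutive blocks of length
\[
b=\min\{n',\ k\sigma^2\lambda^4\},
\]
where the last block may be shorter.

The players delete the blocks one at a time, from left to right. For every
game $j$ that is not yet solved, they maintain a public $\F$-valued function
$F_j$ of the remaining digits, which takes different values on the remaining
parts of $x_j$ and $y_j$. Initially $F_j$ is $f_j$, with the padding ignored.

Write the remaining parts of $x_j$ and $y_j$ as $(u_j,w_j)$ and $(v_j,w'_j)$,
where $u_j$ and $v_j$ form the current block. For notation, assume that this
block has length $b$; a shorter block is treated in the same way. For each
string $w$ of later digits, let $P_{j,w}$ be the unique polynomial of degree
less than $|H|$ in each of its $b$ variables such that
\[
P_{j,w}(u)=F_j(u,w)\qquad\mbox{for all }u\in H^b .
\]
Its total degree is less than $b|H|\le2n^2$. Alice can compute
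$A_j=P_{j,w_j}$, Bob can compute $B_j=P_{j,w'_j}$, and
$A_j(u_j)\ne B_j(v_j)$. The players apply Lemma \ref{lem:block} to the
unsolved games.

In outcome (a), they know a digit in which $x_j$ and $y_j$ differ, together
with its two values. This solves game $j$. They remove that game and start the
current block again, with the other functions $F_j$ unchanged.

In outcome (b), they delete the current block and replace each $F_j$ by the
function
\[
w\mapsto\varphi_j(P_{j,w}).
\]
This function is public, and it takes different values at $w_j$ and $w'_j$.
So the invariant is preserved.

Outcome (b) cannot occur in the last block, because there $w_j$ and $w'_j$ are
both empty and $A_j=B_j$. Hence the protocol ends only when all games are
solved. Outcome (a) occurs $k$ times, and outcome (b) occurs at most
$\lceil n'/b\rceil-1\le n'/(k\sigma^2\lambda^4)$ times. Since
$b\lambda\le k\sigma^2\lambda^5$, the total cost is
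\[
\left(\frac{n'}{k\sigma^2\lambda^4}+k\right)\cdot
O\left(\frac{\log n}{\log\sigma}\,k\sigma^2\lambda^5\right)
=O\left(\frac{\log n}{\log\sigma}\,\bigl(n+k^2\sigma^2\lambda^5\bigr)\right).
\]
\Qed

Two choices of $\sigma$ give the bounds stated in the Introduction.

\begin{corollary}
\label{cor:sum}
Let $n\ge4$ and $k\ge1$. For all $f_1,\ldots,f_k:\{0,1\}^n\to\{0,1\}$,
\[
D(\KW_{f_1},\ldots,\KW_{f_k})=O(n\log n+k\sqrt n\log^4n).
\]
If $\varepsilon>0$ is fixed and $k\le n^{1/2-\varepsilon}$, then
$D(\KW_{f_1},\ldots,\KW_{f_k})=O(n)$.
\end{corollary}

\proof
For the first bound, split the games into at most $1+k\lambda^3/\sqrt n$
batches of size at most $k_0=\lceil\sqrt n/\lambda^3\rceil$. We have
$k_0^2\lambda^5=O(n)$. So Theorem \ref{th:main} with $\sigma=4$ solves each
batch with $O(n\lambda)$ bits.

For the second bound, take $\sigma=\max\{4,\lceil n^{\varepsilon/2}\rceil\}$.
Then $\log n/\log\sigma\le2/\varepsilon$ and
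$k^2\sigma^2\lambda^5=O(n^{1-\varepsilon}\lambda^5)=O(n)$.
\Qed

We now turn to cliques and independent sets. It is convenient to state the
result first for set systems.

\begin{theorem}
\label{th:sets}
Let $N\ge4$ and $\ell=\lceil\log N\rceil$. Let ${\mathcal X}$ and
${\mathcal Y}$ be families of subsets of $[N]$ of size at most $m$, such that
$|X\cap Y|\le1$ for all $X\in{\mathcal X}$ and $Y\in{\mathcal Y}$. If Alice
holds $X\in{\mathcal X}$ and Bob holds $Y\in{\mathcal Y}$, then they can
deterministically decide whether $X\cap Y=\emptyset$ with
\[
O\bigl(\ell\log^2\ell+m\sqrt\ell\,\log^4\ell\bigr)
\]
bits of communication.
\end{theorem}

\proof
Define a graph on $[N]$ by joining two distinct elements if some member of
${\mathcal X}$ contains both. Every member of ${\mathcal X}$ is a clique of
this graph. By the hypothesis, every member of ${\mathcal Y}$ is an
independent set. If $m>\ell^2$, the $O(\ell^2)$-bit protocol of Yannakakis
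\cite{Yan91} already gives the bound. So assume that $m\le\ell^2$.

The players first align their sets. The product of the positive pairwise
differences of elements of $X$ is at most $N^{m^2}$, so it has at most
$m^2\ell$ prime divisors. Hence there is a prime $q\le\ell^{O(1)}$ such that the
elements of $X$ are distinct modulo $q$. Alice sends such a prime, and Bob
sends a corresponding prime $q'$ for $Y$. Give each $v\in[N]$ the label
$(v\bmod q,\ v\bmod q')$. This labelling is injective on $X$ and on $Y$. The
players exchange the sets of labels of $X$ and $Y$, using $O(m\log\ell)$ bits.

Number the labels that occur on both sides as $1,\ldots,m'$, where $m'\le m$.
Let $x_j\in X$ and $y_j\in Y$ be the elements with the $j$-th label. The $x_j$
are distinct, the $y_j$ are distinct, and $X$ meets $Y$ if and only if
$x_j=y_j$ for some $j$.

Encode the elements of $[N]$ by $\ell$ bits, and let
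$f:\{0,1\}^{2\ell}\to\{0,1\}$ be the adjacency function of the graph. For
$i\ne j$,
\[
f(x_i,x_j)=1\qquad\mbox{and}\qquad f(y_i,y_j)=0 .
\]
Thus $(x_i,x_j)$ and $(y_i,y_j)$ form an instance of $\KW_f$. Any solution of
this instance proves one of the two statements $x_i\ne y_i$ and $x_j\ne y_j$,
and the players know which one.

They keep a set of candidate indices, initially $[m']$. While $c\ge2$
candidates remain, they form $\lfloor c/2\rfloor$ disjoint pairs and solve the
corresponding games together by Corollary \ref{cor:sum}. This eliminates one
candidate from each pair. There are $O(\log\ell)$ such phases, and at most $m$
games in total. The phases therefore cost
\[
O(\log\ell)\cdot O(\ell\log\ell)+O\bigl(m\sqrt\ell\,\log^4\ell\bigr)
\]
bits. At most one candidate $j$ is left, and $\ell+1$ more bits decide whether
$x_j=y_j$.
\Qed

Apply Theorem \ref{th:sets} to the cliques and the independent sets of a
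graph. By the standard first moment bound, for fixed $0<p<1$ the random graph
$G(N,p)$ has clique number and independence number $O(\log N)$ with
probability $1-o(1)$. This proves our main result.

\begin{theorem}
\label{th:cis}
If a graph $G$ on $N$ vertices has clique number and independence number
$O(\log N)$, then
\[
D(\CIS_G)=O\bigl((\log N)^{3/2}(\log\log N)^4\bigr).
\]
In particular, for every fixed $0<p<1$, this bound holds for $G(N,p)$ with
probability $1-o(1)$.
\Qed
\end{theorem}

Theorem \ref{th:sets} also restricts the graphs on which the worst case can
occur. If $D(\CIS_G)=\Omega(\log^2N)$, then $G$ has a clique or an independent
set of size $\Omega((\log N)^{3/2}/(\log\log N)^4)$.

Finally, we record the consequence for linear programs. The short argument is
due to Yannakakis \cite{Yan91}.

\begin{corollary}
For almost all graphs $G$ on $N$ vertices, there is a polytope
$Q\subseteq\mathbb{R}^N$ with the following properties. It contains the
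incidence vector of every independent set. It satisfies
$\sum_{v\in C}\xi_v\le1$ for every $\xi\in Q$ and every clique $C$. It is the
projection of a polyhedron defined by linear equations and at most
$2^{(\log N)^{3/2+o(1)}}$ inequalities.
\end{corollary}

\proof
Take the protocol of Theorem \ref{th:cis}. Its leaves with the answer
``disjoint'' are rectangles ${\mathcal C}_R\times{\mathcal I}_R$ that partition
the disjoint pairs of a clique and an independent set. Introduce a variable
$\eta_R$ for each such leaf $R$. Let $Q$ be the projection onto $\xi$ of the
set of all $(\xi,\eta)\ge0$ such that
\[
\sum_{v\in C}\xi_v+\sum_{R:\,C\in{\mathcal C}_R}\eta_R=1
\qquad\mbox{for every clique }C .
\]
The clique inequalities follow from $\eta\ge0$. The incidence vector of an
independent set $I$ extends to a solution by setting $\eta_R=1$ if
$I\in{\mathcal I}_R$, and $\eta_R=0$ otherwise. The number of inequalities is
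$N$ plus the number of these leaves.
\Qed

\section{Concluding Remarks}
We have shown that the clique vs.\ independent set problem is polynomially
easier on a typical graph than in the worst case. We have not determined its
complexity. For almost all graphs $G$ on $N$ vertices, the bounds now stand at
\[
\log N\le D(\CIS_G)\le(\log N)^{3/2+o(1)},
\]
where the lower bound already holds for single vertices. We know of no
superlogarithmic lower bound for random graphs.

The exponent $3/2$ comes from the term $k^2$ in Theorem \ref{th:main}. One
differing digit solves one game, but it forces the players to repeat the work
of Lemma \ref{lem:block} for all the others. Can $k$ Karchmer--Wigderson games
on $n$ bits always be solved with $(n+k)\log^{O(1)}n$ bits? By the proof of
Theorem \ref{th:sets}, a positive answer would give
$D(\CIS_G)=(\log N)^{1+o(1)}$ for almost all graphs. Conversely, a lower bound
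of $(\log N)^{1+\varepsilon}$ for random graphs would show that the answer is
negative.

\end{document}
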